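\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,framed}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}

\title{Simpler Approximations for Euclidean $k$-means and $k$-median,\\ via Anchored Linear Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cohen-Addad, Esfandiari, Mirrokni, and Narayanan~\cite{CEMN} proved that high-dimensional Euclidean $k$-median and $k$-means can be approximated within $2.406+\eps$ and $5.912+\eps$ in polynomial time. We give a short proof of this theorem, with a deterministic algorithm and the stronger ratios $2+\eps$ and $11/3+\eps$. These ratios are already known, and our contribution is the proof.

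We start from the iterative rounding of Byrka, Guo, Hu, Li, Wan, and Wang~\cite{BGH1}, which opens $k$ centers only in expectation. Existing ways of enforcing the budget take several layers of preprocessing and reduction. We instead add one constraint to the linear program, which ties its solution to an arbitrary constant-factor approximation that we call the anchor.
\end{abstract}

\section{Introduction}

The $k$-median and $k$-means problems are two of the basic models of clustering. Given clients $\cD$ and facilities $\cF$ in Euclidean space, we must choose $k$ facilities as \emph{centers}. The goal is to minimize the sum of the distances ($k$-median) or squared distances ($k$-means) from the clients to their nearest centers. Both $k$ and the dimension are part of the input.

Building on the primal-dual algorithms of Jain and Vazirani~\cite{JV} and Ahmadian et al.~\cite{ANSW}, Cohen-Addad et al.~\cite{CEMN} obtained the ratios $2.406$ and $5.912$. Their proof combines a long case analysis, a procedure that interpolates between dual solutions, and a computer search. The ratios have since been improved several times, but the proofs remain long. Much of their length goes into one task: turning an algorithm that opens $k$ centers on average into one that never opens more than $k$. We show that this task has a short solution.

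\subsection{Our Results}

\begin{theorem}\label{thm:main}
For every $\eps>0$, there are deterministic polynomial-time algorithms that open at most $k$ centers and achieve approximation ratio $2+\eps$ for Euclidean $k$-median and $11/3+\eps$ for Euclidean $k$-means.
\end{theorem}

Since $2<2.406$ and $11/3<5.912$, this contains the main theorem of~\cite{CEMN}. The proof uses two outside facts: linear programs can be solved in polynomial time, and both problems have \emph{some} constant-factor approximation. The two objectives are treated together, except in Proposition~\ref{prop:geometry}. We do not optimize the running time, whose exponent is polynomial in $1/\eps$.

\subsection{Related Work}

One line of work after~\cite{CEMN} uses greedy dual fitting. It gives $2+\eps$~\cite{CGLSS} and then $1.95$~\cite{Buhai} for metric $k$-median, and $5.83$~\cite{CCG1}, $4+\eps$~\cite{CCG2}, and $3+\ln 2+\eps$~\cite{Spectral} for Euclidean $k$-means. The framework of~\cite{CGLSS} first opens logarithmically many extra centers, and then needs a separate algorithm for the instances on which these centers matter.

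The closest work to ours uses iterative randomized rounding. Byrka et al.~\cite{BGH1} introduced this method. They proved the factors $2$ and $11/3$ with $k$ centers in expectation, and $2+\eps$ and $4+\eps$ with at most $k$ centers. A follow-up~\cite{BGH2} reaches $1.71955$ and $11/3+\eps$ for the two Euclidean problems, and a preprint of OpenAI~\cite{OAI1} gives $1+2/e+\eps$ for metric $k$-median. All three enforce the budget in three stages:
\begin{enumerate}
\item The fractional solution is moved onto a constant grid, by filtering and dependent rounding.
\item The rounding is batched or biased, so that it opens $k+O(1)$ centers.
\item The surplus is removed by the reduction of Li and Svensson~\cite{LS} or an extension of it.
\end{enumerate}
Our proof has no grid, no batches, no compensating bias, and no appeal to~\cite{LS}. In exchange, we compare with the integral optimum only, and obtain no bound on the integrality gap with $k+O(1)$ centers.

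Several of our ingredients are borrowed. The rounding process, the client potential, and the geometric inequality behind it are due to~\cite{BGH1}. We truncate the potential as in~\cite{BGH2}, and our thinning of large steps is a random version of the splitting used in both papers. The pairing in Lemma~\ref{lem:structure} adapts the isolated pairs of Cohen-Addad, Klein, and Mathieu~\cite{CKM}; see also~\cite{FLNS}. Such comparisons with a known solution underlie the algorithms for stable instances~\cite{CS,CGLSS,Buhai,OAI2}, and the word ``anchor'' is taken from~\cite{OAI2}. The dichotomy between cheaply dropping centers and exploiting stability appears in~\cite{ABS,CEMN}. To our knowledge, the new steps are to impose the anchor as a linear constraint, and to bound the surplus of the rounding in terms of $\sum_i y_i(1-y_i)$.

\subsection{Roadmap}

Section~\ref{sec:prelim} fixes notation and constructs the anchor, and Section~\ref{sec:overview} outlines the argument. In Section~\ref{sec:round} we round a fractional solution with few extra centers. In Section~\ref{sec:poly} we make room for these centers and prove Theorem~\ref{thm:main}.

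\section{Preliminaries}\label{sec:prelim}

As in~\cite{CEMN}, we study the discrete problems, in which $\cF$ is a given finite set of distinct points and $1\le k\le|\cF|$. The versions with unrestricted centers reduce to these by standard discretization (see~\cite[Section~2]{CEMN}). Let $d$ be the Euclidean distance.\footnote{For $k$-means, the algorithm needs only squared distances, which are rational. For $k$-median, the proof uses only the triangle inequality, so we may round all distances up to multiples of a sufficiently small rational.} We set $c(j,i)=d(j,i)^p$, where
\[
(p,\alpha)=(1,2)\ \text{ for $k$-median},\qquad (p,\alpha)=(2,11/3)\ \text{ for $k$-means}.
\]
For nonempty $T\subseteq\cF$, let $\cost(T)=\sum_{j\in\cD}\min_{i\in T}c(j,i)$, and let $\opt_h$ be the least cost of a set of $h$ facilities. We write $z_+=\max(z,0)$ and $y(T)=\sum_{i\in T}y_i$.

\subsection{The LP Relaxation}

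A \emph{fractional solution} is a pair $(x,y)$ with
\[
0\le x_{ij}\le y_i\le 1\quad(i\in\cF,\ j\in\cD),\qquad \sum_{i\in\cF}x_{ij}=1\quad(j\in\cD).
\]
Its cost is $\sum_{i,j}x_{ij}\,c(j,i)$. Every nonempty $T\subseteq\cF$ gives a fractional solution of cost $\cost(T)$, in which $y$ is the indicator vector of $T$.

\subsection{Anchors}

We use the following classical fact~\cite{JV} (see also~\cite{GT} for local search). There is an absolute constant $\beta$ such that, for both objectives, at most $k$ centers of cost at most $\beta\cdot\opt_k$ can be found in deterministic polynomial time.

Take such a solution and its clusters, and move the center of each cluster to a facility that serves this cluster most cheaply. If several clusters choose the same facility, merge them; that facility is also cheapest for their union. We obtain a set $S\subseteq\cF$ with $|S|\le k$, called the \emph{anchor}, and an assignment $\sigma:\cD\to S$ such that
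\begin{align}
\sum_{j\in\cD}c(j,\sigma(j))&\le\beta\cdot\opt_k, \label{eq:anchor1}\\
\sum_{j\in\sigma^{-1}(i)}c(j,i)&\le\sum_{j\in\sigma^{-1}(i)}c(j,i')\qquad\text{for all $i\in S$ and $i'\in\cF$.} \label{eq:anchor2}
\end{align}
We do not require $\sigma(j)$ to be the point of $S$ nearest to $j$.

\section{Technical Overview}\label{sec:overview}

\paragraph{Rounding with few extra centers:}
The process of~\cite{BGH1} repeatedly opens a random facility $u$, and discards the facilities that have $u$ within their nearest unit of $y$-mass. It loses a factor $\alpha$ in cost, and the number of centers is correct in expectation. We observe that the fluctuation of this number is governed by $R=\sum_i y_i(1-y_i)$, which may be far smaller than $k$. If we thin the steps so that each discards expected mass at most $L$, the total drift is at most $R/L$ and the total variance is $O(LR)$. With $L\approx R^{1/3}$, we open $O(R^{2/3})$ extra centers.

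\paragraph{Polynomial-time algorithm:}
It remains to find a near-optimal fractional solution that leaves $t$ centers unused, with $R^{2/3}\ll t$. Imagine giving up optimal centers for as long as the $t$-th one costs less than about $\eps t^{-4/3}\opt_k$. The total loss is small because $\sum_t t^{-4/3}$ converges. When we stop, every remaining center is expensive to delete. This forces all but $O_\eps(t^{4/3})$ of them to have a twin in the anchor that serves their cluster almost as well. We may therefore require $y$ to agree with the anchor up to mass $O_\eps(t^{4/3})$, which gives $R^{2/3}=O_\eps(t^{8/9})$. If $t$ is large, this is less than $t$. If $t$ is bounded, a near-optimal solution differs from the anchor in boundedly many centers, and we find it by enumeration.

\section{Rounding for Euclidean $k$-means and $k$-median}\label{sec:round}

In this section we prove the following.

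\begin{theorem}\label{thm:round}
Let $(x,y)$ be a fractional solution of cost $\Lambda$, let $L\ge1$ be an integer with $\sum_i y_i(1-y_i)\le L^3$, and let $0<\eps\le1$. In deterministic polynomial time, we can find $T\subseteq\cF$ with
\[
\cost(T)\le(1+5\eps)\,\alpha\Lambda\qquad\text{and}\qquad |T|\le y(\cF)+13L^2/\eps .
\]
\end{theorem}

We first describe a random process, and remove the randomness at the end of the section.

\subsection{The algorithm and setup}

We maintain a set $I$ of open facilities and a set $U$ of undecided ones. Initially $I=\emptyset$ and $U=\{i:y_i>0\}$. The values $x_{ij}$ and $y_i$ never change.

Suppose that $y(U)>1$. For each $i\in U$, scan $U$ in order of distance from $i$ and collect exactly one unit of $y$-mass, possibly taking only part of the last facility. Let $q_{iu}\in[0,1]$ be the fraction of $y_u$ that is collected. Then
\begin{equation}\label{eq:q}
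q_{ii}=1,\qquad \sum_{u\in U}q_{iu}y_u=1,\qquad\text{and}\qquad d(i,u)\le d(i,h)\ \text{ whenever $q_{iu}>0$ and $q_{ih}<1$.}
\end{equation}
For $u\in U$, define
\[
W_u=\sum_{i\in U\setminus\{u\}}q_{iu}y_i,\qquad \rho_u=y_u\Big(1+\frac{W_u}{L}\Big),\qquad\text{and let}\quad \rho=\sum_{u\in U}\rho_u .
\]

\begin{framed}
\noindent\textbf{Algorithm 1.} While $y(U)>1$, compute the quantities above and perform the following \emph{step}.
\begin{enumerate}
\item Choose a \emph{pivot} $u\in U$ with probability $\rho_u/\rho$, and move it from $U$ to $I$.
\item Discard each remaining $i\in U$ independently with probability $q_{iu}y_u/\rho_u$.
\end{enumerate}
Finally, return $T=I\cup\{u\}$, where $u\in\cF$ minimizes $\cost(I\cup\{u\})$.
\end{framed}

There are at most $|\cF|$ steps. Below, $\Delta$ denotes the change of a quantity in one step, and expectations are conditioned on everything before that step.

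\subsection{Main lemma}

For a client $j$, let $b_j=\min_{i\in I}c(j,i)$, with $b_j=\max_{i\in\cF}c(j,i)$ while $I$ is empty. Define the potential
\[
\phi_j=b_j-\sum_{i\in U}x_{ij}\big(b_j-\alpha\,c(j,i)\big)_+ .
\]
Since $\sum_{i\in U}x_{ij}\le1$, the potential is nonnegative and is a nondecreasing function of $b_j$. Initially it equals $\sum_i x_{ij}\min(b_j,\alpha\,c(j,i))$, so $\sum_j\phi_j\le\alpha\Lambda$ at the start.

\begin{lemma}\label{lem:cost}
In every step, $\BE[\Delta\phi_j]\le0$ for each client $j$.
\end{lemma}

Fix $j$, and abbreviate $d_i=d(j,i)$ and $c_i=c(j,i)$. All the geometry that we need is in the next inequality.

\begin{proposition}\label{prop:geometry}
For $i,h\in\cF$, let $g(i,h)=\big((d_i+d(i,h))^p-\alpha c_i\big)_+$. For any weights $x_i\ge0$, with $s=\sum_i x_i$ and $v=\sum_i x_ic_i$, we have
\[
\sum_{i,h}x_ix_h\,g(i,h)\le(\alpha-1)\,sv .
\]
\end{proposition}

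\begin{proof}
For $k$-median, $g(i,h)=(d(i,h)-d_i)_+\le d_h$, and the claim follows.

For $k$-means, let $z=d(i,h)$ and $w=d_i+d_h\ge z$. We claim that $g(i,h)+g(h,i)\le\frac83z^2$. A single term is $(z^2+2zd_i-\frac83d_i^2)_+\le\frac{11}{8}z^2$, which settles the case where the other term vanishes. If both are positive, then $d_i^2+d_h^2\ge w^2/2$ bounds their sum by
\[
2z^2+2zw-\tfrac43w^2=\tfrac83z^2-\tfrac23(w-z)(2w-z)\le\tfrac83z^2 .
\]
Therefore
\[
\sum_{i,h}x_ix_h\,g(i,h)\le\frac43\sum_{i,h}x_ix_h\|i-h\|_2^2=\frac83\Big(sv-\Big\|\sum_i x_i(i-j)\Big\|_2^2\Big)\le\frac83\,sv. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
Write $b=b_j$ and $\phi=\phi_j$. Let $x_i=x_{ij}$ if $i\in U$ and $\alpha c_i<b$, and let $x_i=0$ otherwise. The omitted facilities contribute nothing to the potential, either before or after the step. With $s$ and $v$ as in Proposition~\ref{prop:geometry}, we have $s\le1$ and $\phi=\alpha v+(1-s)b$.

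For a possible pivot $u\in U$, put
\[
\gamma_{iu}=\big(\min(b,c_u)-\alpha c_i\big)_+,\qquad \psi_u=\min(b,c_u)-\sum_i x_i\gamma_{iu},\qquad K_u=\sum_{i\in U}x_iq_{iu}\gamma_{iu}.
\]
Since $\gamma_{uu}=0$, opening $u$ changes the potential to $\psi_u$. Each discarded $i$ then adds $x_i\gamma_{iu}$, so the discards add $K_uy_u/\rho_u$ in expectation. We have $\psi_u\le\phi$ by monotonicity in $b$, and $\psi_u+K_u\le c_u$ because $q_{iu}\le1$. Hence $\psi_u-\phi+K_u$ is at most both $c_u-\phi$ and $K_u$. As $\rho_u\ge y_u\ge x_u$, we get
\begin{align}
\rho\cdot\BE[\Delta\phi]&=\sum_{u\in U}\big(\rho_u(\psi_u-\phi)+y_uK_u\big)\le\sum_{u\in U}y_u(\psi_u-\phi+K_u)\notag\\
&\le\sum_{u\in U}x_u(c_u-\phi)+\sum_{u\in U}(y_u-x_u)K_u\notag\\
&=v-s\phi+\sum_{i\in U}x_i\sum_{u\in U}(y_u-x_u)q_{iu}\,\gamma_{iu}.\label{eq:drift}
\end{align}

Fix $i$ with $x_i>0$, and let $\Gamma=\max\{\gamma_{iu}:q_{iu}>0\}$. Clearly $\Gamma\le b-\alpha c_i$. If $q_{ih}<1$, then by~\eqref{eq:q} every $u$ with $q_{iu}>0$ has $d_u\le d_i+d(i,h)$, and so $\Gamma\le g(i,h)$. Using~\eqref{eq:q} again, the inner sum in~\eqref{eq:drift} is at most
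\[
\Gamma\sum_{u\in U}(y_u-x_u)q_{iu}=\Gamma\Big((1-s)+\sum_{h\in U}x_h(1-q_{ih})\Big)\le(1-s)(b-\alpha c_i)+\sum_h x_h\,g(i,h).
\]
Substituting this into~\eqref{eq:drift} and applying Proposition~\ref{prop:geometry},
\[
\rho\cdot\BE[\Delta\phi]\le v-s\big(\alpha v+(1-s)b\big)+(1-s)(sb-\alpha v)+(\alpha-1)sv=-(\alpha-1)(1-s)v\le0. \qedhere
\]
\end{proof}

\subsection{Bounding the number of centers}

We track
\[
M=|I|+y(U)\qquad\text{and}\qquad R=\sum_{i\in U}y_i(1-y_i).
\]

\begin{lemma}\label{lem:count}
In every step,
\[
0\le\BE[\Delta M]\le\frac{R}{L\rho},\qquad \BE[(\Delta M)^2]\le\frac{4LR}{\rho},\qquad \BE[\Delta R]\le-\frac{R}{\rho}.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:q}, we have $\sum_{u\ne i}q_{iu}y_u=1-y_i$ for each $i\in U$. Thus $i$ leaves $U$ with probability $(\rho_i+1-y_i)/\rho\ge1/\rho$, which gives the third bound. The same identity gives $\sum_uy_uW_u=R$, and consequently
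\begin{equation}\label{eq:up}
R\le\sum_{u\in U}\rho_u(1-y_u)\le R+R/L .
\end{equation}

If the pivot is $u$, then $\Delta M=(1-y_u)-X$, where $X$ is the discarded $y$-mass. Its conditional mean $\mu_u=y_uW_u/\rho_u$ satisfies $\mu_u\le L$ and $\sum_u\rho_u\mu_u=R$. Together with~\eqref{eq:up}, this gives the first bound.

Given $u$, the variable $X$ is a sum of independent terms in $[0,1]$, so $\BE[X^2\mid u]\le\mu_u+\mu_u^2\le(1+L)\mu_u$. Since $(\Delta M)^2\le(1-y_u)+X^2$, we conclude that $\rho\cdot\BE[(\Delta M)^2]\le R+R/L+(1+L)R\le4LR$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
If $\Lambda=0$, every client lies on a facility with $y_i=1$, and we return these facilities. So assume that $\Lambda>0$.

Write $M=y(\cF)+A+N$, where $A\ge0$ is the sum of the conditional means $\BE[\Delta M]$ over the steps so far. Then $N$ starts at $0$ and $\BE[\Delta N]=0$, so $\BE[\Delta(N^2)]\le\BE[(\Delta M)^2]$. Define
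\[
Z=\frac{A}{L^2}+\frac{N^2}{L^4}+\frac{5R}{L^3}\qquad\text{and}\qquad \Psi=\sum_{j\in\cD}\phi_j+\eps\alpha\Lambda\cdot Z .
\]
Lemma~\ref{lem:count} gives $\BE[\Delta Z]\le(1+4-5)R/(L^3\rho)=0$. With Lemma~\ref{lem:cost}, it follows that $\BE[\Delta\Psi]\le0$. Initially $Z\le5$, so $\Psi\le(1+5\eps)\alpha\Lambda$.

Once the pivot is fixed, the next value of $\Psi$ is an explicit polynomial of degree at most two in the independent indicators of the discards. We can therefore use the method of conditional expectations: choose the pivot, and then each indicator in turn, so as to minimize the expected next value of $\Psi$. This runs Algorithm~1 deterministically, in polynomial time, without ever increasing $\Psi$. When the loop ends, we have
\[
\sum_j\phi_j\le(1+5\eps)\alpha\Lambda,\qquad Z\le6/\eps,\qquad M\le y(\cF)+L^2\big(Z+\sqrt Z\big)\le y(\cF)+12L^2/\eps .
\]
Since $|T|\le M+1$, the bound on $|T|$ follows.

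For the cost, note that now $y(U)\le1$. Suppose that the last facility were drawn at random, being $u\in U$ with probability $y_u$ and arbitrary with the remaining probability. Client $j$ would then pay at most $b_j-\sum_{u\in U}y_u(b_j-c(j,u))_+\le\phi_j$ in expectation. The best choice of the last facility thus gives $\cost(T)\le\sum_j\phi_j$.
\end{proof}

\section{Polynomial-time Approximation Algorithm}\label{sec:poly}

\subsection{The algorithm and setup}

Fix $0<\eps\le1/2$. For integers $t\ge0$, let
\[
m_t=\big\lceil400(\beta+2)\,\eps^{-3}(t+1)^{4/3}\big\rceil\qquad\text{and}\qquad L_t=\big\lceil(2m_t)^{1/3}\big\rceil .
\]
Since $L_t^2=O(\eps^{-2}(t+1)^{8/9})$, there is a threshold $t_0$, polynomial in $1/\eps$, such that
\begin{equation}\label{eq:t0}
13L_t^2/\eps\le t\qquad\text{for all } t\ge t_0 .
\end{equation}

\begin{framed}
\noindent\textbf{Algorithm 2.} Compute the anchor $S$ and list it as a candidate. For $t=0,\dots,k-1$:
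\begin{enumerate}
\item If $t<t_0$, list every nonempty $T\subseteq\cF$ with $|T|\le k$ and $|T\cap S|\ge k-m_t$.
\item If $t\ge t_0$, find a cheapest fractional solution, if there is one, that satisfies
\[
y(\cF)\le k-t\qquad\text{and}\qquad y(S)\ge k-m_t .
\]
Round it by Theorem~\ref{thm:round} with $L=L_t$, and list the result.
\end{enumerate}
Return the cheapest candidate.
\end{framed}

\subsection{Analysis}

The next lemma shows that, for some $t$, the two constraints cost almost nothing.

\begin{lemma}\label{lem:structure}
Suppose that $\opt_k>0$. There are $t\in\{0,\dots,k-1\}$ and a nonempty $O'\subseteq\cF$ with
\[
|O'|\le k-t,\qquad |O'\cap S|\ge k-m_t,\qquad \cost(O')\le(1+O(\eps))\,\opt_k .
\]
\end{lemma}

\begin{proof}
Choose $t\in\{0,\dots,k-1\}$ to minimize $\opt_{k-t}+\eps(t+1)^{-1/3}\opt_k$, and let $O$ be an optimal set of $k-t$ centers. Comparing $t$ with $0$ gives $\cost(O)\le(1+\eps)\opt_k$. If $t=k-1$, then $m_t\ge k$ and we can take $O'=O$. Otherwise $|O|\ge2$, and comparing $t$ with $t+1$ gives
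\begin{equation}\label{eq:gap}
\opt_{k-t-1}-\cost(O)\ge\eps\big((t+1)^{-1/3}-(t+2)^{-1/3}\big)\opt_k\ge\frac{\eps\cdot\opt_k}{9(t+1)^{4/3}} .
\end{equation}

Assign each client $j$ to a nearest center $o(j)\in O$, and let $C_o$ be the set of clients assigned to $o$. Put $\ell_j=d(j,o(j))+d(j,\sigma(j))$. Then $\ell_j\ge d(o(j),\sigma(j))$, and by~\eqref{eq:anchor1},
\begin{equation}\label{eq:Q}
\sum_{j\in\cD}\ell_j^p\le2(\beta+2)\,\opt_k .
\end{equation}
For $o\in O$, let $r_o$ be half the distance from $o$ to the nearest other point of $O$. The open balls $B_o$ with center $o$ and radius $r_o$ are disjoint. Call $o$ \emph{far} if $S$ has no point within distance $\eps r_o$ of $o$. Otherwise, call $o$ \emph{paired} if $B_o$ contains exactly one point of $S$, and \emph{crowded} if it contains more. For paired $o$, let $\pi(o)$ be that point, so that $d(o,\pi(o))\le\eps r_o$. We obtain $O'$ from $O$ by replacing every paired $o$ with $\pi(o)$. Clearly $|O'|\le k-t$.

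\paragraph{Most centers are paired.}
If $o$ is far, every $j\in C_o$ has $\ell_j>\eps r_o$. After deleting $o$, such a client still has a center within distance $\ell_j+2r_o\le3\ell_j/\eps$. Hence the left side of~\eqref{eq:gap} is at most $9\eps^{-2}\sum_{j\in C_o}\ell_j^p$. Summing over the far centers and using~\eqref{eq:Q}, we see that their number is
\[
n_f\le162(\beta+2)\,\eps^{-3}(t+1)^{4/3}.
\]
Let $n_p$ and $n_c$ count the paired and the crowded centers. We have $n_p+n_c=k-t-n_f$, and $n_p+2n_c\le|S|\le k$ because the balls are disjoint. Therefore
\[
|O'\cap S|\ge n_p\ge k-2t-2n_f\ge k-m_t .
\]

\paragraph{The replacements are cheap.}
Fix a paired $o$. Let $C'_o=\sigma^{-1}(\pi(o))$ and $\delta_j=c(j,\pi(o))-c(j,o)$. By~\eqref{eq:anchor2}, we have $\sum_{j\in C'_o}\delta_j\le0$. Moving the clients of $C_o$ to $\pi(o)$ thus increases their cost by
\[
\sum_{j\in C_o}\delta_j\le\sum_{j\in C_o}\delta_j-\sum_{j\in C'_o}\delta_j\le\sum_{j\in C_o\triangle C'_o}|\delta_j| .
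\]
Every $j$ in the symmetric difference has $\ell_j\ge r_o$. Indeed, if $j\in C_o\setminus C'_o$, then $\sigma(j)\notin B_o$. If $j\in C'_o\setminus C_o$, then $d(o(j),\pi(o))\ge2r_o-\eps r_o\ge r_o$. So the distances from $j$ to $o$ and to $\pi(o)$ differ by at most $\eps\ell_j$, and one of them is at most $\ell_j$. It follows that $|\delta_j|\le((1+\eps)^p-1)\ell_j^p\le3\eps\ell_j^p$.

Each client lies in at most two of these symmetric differences. By~\eqref{eq:Q},
\[
\cost(O')\le\cost(O)+6\eps\sum_j\ell_j^p\le(1+O(\eps))\,\opt_k. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $|S|\le k$, each set listed for $t<t_0$ arises from $S$ by at most $m_t$ deletions and $m_t$ insertions. There are $|\cF|^{O(m_{t_0})}$ such sets, so Algorithm~2 runs in polynomial time for fixed $\eps$.

For $t\ge t_0$, the fractional solution satisfies
\[
\sum_{i\in\cF}y_i(1-y_i)\le\sum_{i\in S}(1-y_i)+\sum_{i\notin S}y_i=|S|+y(\cF)-2y(S)\le2m_t\le L_t^3 .
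\]
So Theorem~\ref{thm:round} applies, and by~\eqref{eq:t0} it returns at most $k-t+13L_t^2/\eps\le k$ centers. Thus every candidate has at most $k$ centers.

If $\opt_k=0$, then $S$ is optimal by~\eqref{eq:anchor1}. Otherwise, take $t$ and $O'$ from Lemma~\ref{lem:structure}. If $t<t_0$, then $O'$ is itself a candidate. If $t\ge t_0$, then $O'$ is feasible for the linear program, so the rounded solution costs at most $(1+5\eps)\,\alpha\cdot\cost(O')$. In either case, the output costs at most $(\alpha+O(\eps))\,\opt_k$. Rescaling $\eps$ gives the ratios $\boxed{2+\eps}$ for $k$-median and $\boxed{11/3+\eps}$ for $k$-means.
\end{proof}

\end{document}
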